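\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{The minimax budget of clustering with bandit feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ arms with $d$-dimensional sub-Gaussian observations be divided into $K$ groups according to their means. Each group has at least $m$ arms, and distinct means are at distance at least $\Delta$. A learner samples the arms adaptively and has to recover the groups with probability $1-\delta$. The minimax expected number of samples was known when $K$ is given and the groups are not too unbalanced. We determine it up to absolute constants for all $m$, $d$, $\Delta$, $N\geq 2K$ and $\delta<1/12$, both when $K$ is given and when it is not. When $K$ is given, the price of small groups is $\Delta^{-2}(N/m)\sqrt{d\ln(K)\min(m,\ln K)}$, and a polynomial-time strategy that does not know $m$ is optimal.
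\end{abstract}

\section{Introduction}

Let $\nu=(\nu_1,\dots,\nu_N)$ be a family of distributions on $\R^d$, called arms, with means $\mu_1,\dots,\mu_N$. A random vector $\xi$ is $v$-sub-Gaussian if $\E e^{\ps{w}{\xi}}\leq e^{v\|w\|^2/2}$ for all $w\in\R^d$. We assume that $X-\mu_a$ is $1$-sub-Gaussian when $X\sim\nu_a$; other noise levels follow by scaling. Arms with the same mean form a \emph{group}. Given $\Delta>0$ and an integer $m\geq1$, let $\cE_K$ be the set of environments $\nu$ with exactly $K$ groups, each of size at least $m$, whose means are at mutual Euclidean distance at least $\Delta$.

At each step, a (possibly randomized) strategy chooses an arm in view of the past and receives an independent observation from it. After a random number $\tau$ of such pulls, it returns a partition of the arms. The strategy is \emph{$\delta$-correct} on a set of environments if, for each of them, it returns the partition into groups with probability at least $1-\delta$. We want to evaluate
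$$
T^*=\inf_{\delta\text{-correct on }\cE_K}\ \sup_{\nu\in\cE_K}\E_\nu[\tau]
\qquad\text{and}\qquad
T^\circ=\inf_{\delta\text{-correct on }\bigcup_{k\geq1}\cE_k}\ \sup_{\nu\in\cE_K}\E_\nu[\tau].
$$
These are the minimax budgets for a known and for an unknown number of groups.

This problem was introduced by \cite{YZT}, who found the optimal budget as $\delta\to0$ with the environment fixed. We refer to \cite{Yavas} and \cite{Chandran} for extensions in the same limit, and to \cite{Teo} for a model with pairwise queries and unknown $K$. This limit does not show the effect of the dimension. The non-asymptotic question of characterizing $T^*$, and of attaining it in polynomial time, was raised by \cite{TCGV}. With
$$
L=\ln(N/\delta)\qquad\text{and}\qquad B=NL+\sqrt{dKNL},
$$
they proved a lower bound of order $N+B/\Delta^2$, and their algorithm ACB attains it unless the partition is very unbalanced. Their lower bound does not involve $m$, whereas ACB may have to examine about $(N/m)\ln K$ random arms, with about $\sqrt d/\Delta^2$ pulls each, in order to meet all the groups. For $K=2$, $m=1$, fixed $\delta$ and large $d$, the two differ by a factor $\sqrt{N/\ln N}$. Lower bounds that grow with $N/m$ are available for two groups in related models: see \cite{GTV} when a single coordinate is observed at each step, and \cite{KPS} for discrete distributions. To our knowledge, the order of $T^*$ for general $m$ and the order of $T^\circ$ have remained open.

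We show that both are described by one function. For $\ell>0$, set
$$
x(\ell)=\ell+(\ell\wedge m)(\ell\wedge\ln N)\qquad\text{and}\qquad D(\ell)=\frac Nm\sqrt{d\,x(\ell)} .
$$
The following theorem summarizes our results.

\begin{thm}\label{thm:main}
Let $d\geq1$, $\Delta>0$, $N\geq2K\geq4$, $1\leq m\leq N/K$ and $0<\delta<1/12$. Then, up to absolute constants,
$$
T^*\asymp N+\frac{B+D(\ln K)}{\Delta^2}
\qquad\text{and}\qquad
T^\circ\asymp N+\frac{B+D(\ln(K/\delta))}{\Delta^2}.
$$
The first rate is attained by a polynomial-time strategy that does not use $m$. The second one is attained in polynomial time when $\delta\geq1/N$.
\end{thm}

The term $B$ pays for classifying the arms, and the term $D$ for discovering the groups. For $\ell\geq\ln 2$, the latter has four regimes:
$$
D(\ell)\asymp\frac{N\sqrt d}{m}\times
\begin{cases}
\ell&\text{if }\ell\leq m\wedge\ln N,\\
\sqrt{m\ell}&\text{if }m\leq\ell\leq\ln N,\\
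\sqrt{\ell\ln N}&\text{if }\ln N\leq\ell\leq m,\\
\sqrt{\ell+m\ln N}&\text{if }\ell\geq m\vee\ln N.
\end{cases}
$$
Only the first two occur when $K$ is known. When discovery is the dominant cost, the search used in ACB is therefore optimal for $m\geq\ln K$, including the factor $\ln K$, and it can be improved by a factor $\sqrt{\ln(K)/m}$ for smaller groups.

Section~\ref{s:lb} contains the lower bounds, and Section~\ref{s:ub} describes the strategies that match them. Section~\ref{s:disc} is a short discussion. The proofs are given in Sections~\ref{s:plb} and~\ref{s:pub}, and two computations are deferred to the appendices.

Throughout, the parameters satisfy the assumptions of Theorem~\ref{thm:main}, so that $L>\ln 48$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $f\lesssim g$ for $f\leq Cg$, and $[M]=\{1,\dots,M\}$. Polynomial time means polynomial in $N$, $d$, $L$ and the number of pulls. For probability measures $P\ll P'$, we set $\cM(P\|P')=\E_{P'}[(dP/dP')^2]$. By the Cauchy--Schwarz inequality, every event $F$ satisfies
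\begin{equation}\label{eq:cs}
P'(F)\geq\frac{P(F)^2}{\cM(P\|P')}\qquad\text{and}\qquad |P(F)-P'(F)|\leq\frac12\sqrt{\cM(P\|P')-1}.
\end{equation}

\section{Lower bounds}\label{s:lb}

\subsection{Lower bound for the classification of the arms}

We use the following result of \citet[Theorem 3.1 of the arXiv version]{TCGV}. If $\delta<1/12$, $N\geq2K\geq4$ and $\cE_K\neq\emptyset$, then
\begin{equation}\label{eq:known}
T^*\geq c\,(N+B/\Delta^2).
\end{equation}
It is stated there for noise vectors $\Sigma_a^{1/2}\xi$, where $\|\Sigma_a\|_{\rm op}\leq1$ and $\xi$ has independent $1$-sub-Gaussian coordinates. Such vectors are $1$-sub-Gaussian, so the bound applies to our larger class. It also holds for $T^\circ$, since $T^\circ\geq T^*$.

\subsection{Lower bound for the discovery of the groups}

In view of \eqref{eq:known}, it remains to treat the case where $D$ is much larger than $B$.

\begin{thm}\label{thm:lb}
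There exist absolute constants $C_0,c>0$ with the following property. Consider a strategy and a number $\ell$ such that
\begin{itemize}
\item[(a)] either the strategy is $\delta$-correct on $\cE_K$ and $\ell=\ln K$,
\item[(b)] or the strategy is $\delta$-correct on $\cE_K\cup\cE_{K+1}$ and $\ell=\ln(K/(2\delta))$.
\end{itemize}
If $D(\ell)\geq C_0B$, then $\sup_{\nu\in\cE_K}\E_\nu[\tau]\geq c\,D(\ell)/\Delta^2$.
\end{thm}

Since $K/\delta>16$, we have $D(\ln(K/(2\delta)))\geq\frac34D(\ln(K/\delta))$. Hence \eqref{eq:known} and Theorem~\ref{thm:lb} give both lower bounds of Theorem~\ref{thm:main}.

The proof uses only Gaussian arms with identity covariance. We add one more small group to the environment, and show that a strategy with a small budget overlooks it with probability larger than $e^{-\ell}$. In case (a) this contradicts the symmetry between the $K$ small groups, and in case (b) it contradicts correctness.

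The new group is a small contaminating component. As in the analysis of multidimensional mixture detection by \cite{LMM}, we give it a random mean and bound a second moment, following the method described in \cite{IS}. This does not suffice here, because an adaptive strategy can pull any given arm often enough to recognize it. We have to bound from below the small probability that it does so for \emph{no} member of the group, although these members have correlated observations. To this end, we embed the group in an exchangeable group twice as large. With constant probability, at most half of the larger group is pulled often, and a random half then has a fair chance of being untouched.

\section{Upper bounds}\label{s:ub}

Our strategies maintain a set $R$ of \emph{representatives}, meant to belong to distinct groups. This scheme, the inner product statistic, the tests of doubling size and the orders of the sample sizes $s_k,n_k$ below come from ACB \citep{TCGV}. The new ingredients are the labels, the schedule of the tests and the pooled test of Section~\ref{ss:scan}. From now on, $u=10^5/\Delta^2$.

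\subsection{Labels and comparisons}\label{ss:tools}

\paragraph{Labels.} For $1\leq k\leq N$, let
$$
s_k=\Big\lceil u\big(L+\sqrt{dkL/N}\big)\Big\rceil,\qquad n_k=\Big\lceil u\big(L+\sqrt{dNL/k}\big)\Big\rceil .
$$
We attach to each arm three independent sequences of observations. An entry is pulled when it is first needed, and is then stored. When $|R|=k$, let $Y_a$ be the mean of the first $s_k$ entries of the first sequence of arm $a$. Let $U_b^1$ and $U_b^2$ be the means of the first $n_k$ entries of the two other sequences of arm $b$; they are needed only for $b\in R$. Set
$$
W_{bb'}=U_b^2-U_{b'}^2,\qquad \Gamma_{bb'}=\ps{U_b^1-U_{b'}^1}{W_{bb'}} .
$$
We say that $b\in R$ is a \emph{label} of $a$ if
$$
|\ps{Y_a-U_b^1}{W_{bb'}}|\leq\Gamma_{bb'}/4\qquad\text{for all }b'\in R\setminus\{b\}.
$$
Thus, as in \cite{LMM}, the data are projected on directions estimated from an independent sample.

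To \emph{add} an arm means the following. We put it in $R$ and recompute the labels. As long as some arm outside $R$ has no label, we do the same with the first such arm. Finally, each representative is assigned to itself and every other arm to its smallest label. All our strategies begin by adding arm $1$ to $R=\emptyset$. When they stop, they return the partition given by the current assignment.

\paragraph{Comparisons.} For $i\geq0$, let
$$
t_i=2^i\lceil u\sqrt d\,\rceil,\qquad y_i=\frac{t_i}{u}\wedge\frac{t_i^2}{u^2d},\qquad i_{\max}=\min\{i\geq 0:\ y_i\geq L\}.
$$
Note that $y_0\geq1$ and $y_{i+1}\geq2y_i$. The test of level $i$ for two arms $a,b$ computes four means $\bar X_a^1,\bar X_a^2,\bar X_b^1,\bar X_b^2$, each from $t_i$ fresh pulls. It is positive if
$$
\ps{\bar X_a^1-\bar X_b^1}{\bar X_a^2-\bar X_b^2}>\Delta^2/2 .
$$
A \emph{comparison from level $i$} runs the tests of levels $i,i+1,\dots,i_{\max}$ and stops at the first negative one. It \emph{separates} $a$ from $b$ if all these tests are positive.

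\subsection{A first strategy: sweeping the arms}

The strategy proceeds in stages $j=j_0,\dots,i_{\max}$, where $j_0=-\lceil\log_2N\rceil$. In stage $j$, the arms are visited in turn, and each is selected independently with probability $1\wedge2^j$. A selected arm outside $R$ is compared, from level $j\vee0$, with the representative to which it is currently assigned. It is added if the comparison separates them. The strategy stops after stage $i_{\max}$, or earlier at the end of the first stage $j$ such that
\begin{itemize}
\item[(a)] $|R|\geq K$, in the version where $K$ is known;
\item[(b)] $m\lambda_j\geq4\ln(|R|/\delta)$, in the version where $K$ is unknown.
\end{itemize}
Here $\lambda_j=2^{j-1}$ for $j<0$ and $\lambda_j=4y_j$ for $j\geq0$. Both versions run in polynomial time, and version (a) does not use $m$.

\begin{thm}\label{thm:ub1}
Version (a) is $\delta$-correct on $\cE_K$, and version (b) is $\delta$-correct on $\bigcup_k\cE_k$. Let $\ell=\ln K$ for version (a) and $\ell=\ln(K/\delta)$ for version (b). Then, for all $\nu\in\cE_K$,
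$$
\E_\nu[\tau]\lesssim N+\frac1{\Delta^2}\Big(B+\frac Nm\sqrt{d\,\ell\,(\ell\wedge m)}\Big).
$$
\end{thm}

The last term in the parentheses is at most $\sqrt2D(\ell)$ when $\ell\leq2\ln N$. This gives the upper bound on $T^*$ in Theorem~\ref{thm:main}, and the one on $T^\circ$ for $\delta\geq1/N$.

\subsection{A second strategy: pooling the arms}\label{ss:scan}

When $K$ is unknown and $\delta$ is very small, it is cheaper to test sets of arms. Let
$$
r=m\wedge\lceil L\rceil,\qquad z=L+r\ln N,\qquad t=\big\lceil u(z+\sqrt{dz})/r\big\rceil .
$$
Draw a set $\mathcal A$ that contains each arm independently with probability $1\wedge(16L/m)$. For each $a\in\mathcal A$, compute two means of $t$ fresh pulls. For $S\subset\mathcal A$, let $V_S^1$ and $V_S^2$ be the averages over $S$ of the first and of the second means. When an arm $b$ enters $R$, compute two means $\tilde V_b^1,\tilde V_b^2$ of $rt$ fresh pulls of $b$. A pair $(S,b)$ is \emph{suspect} if $S$ consists of $r$ arms of $\mathcal A$ assigned to $b$ and
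\begin{equation}\label{eq:scan}
\ps{V_S^1-\tilde V_b^1}{V_S^2-\tilde V_b^2}>\Delta^2/2 .
\end{equation}
The strategy repeats the following step. If no pair is suspect, it stops. Otherwise it picks a suspect pair $(S,b)$ and performs up to $\lceil L\rceil$ rounds. In each round, the arms of $S\setminus\{b\}$ are compared in turn with $b$ from level $0$. As soon as an arm is separated from $b$, it is added and the step ends. If this happens in none of the rounds, the strategy stops.

\begin{thm}\label{thm:ub2}
This strategy is $\delta$-correct on $\bigcup_k\cE_k$. If $\delta\leq1/N$, then for all $\nu\in\cE_K$,
$$
\E_\nu[\tau]\lesssim N+\frac{B+D(\ln(K/\delta))}{\Delta^2}.
$$
\end{thm}

This is the last bound needed for Theorem~\ref{thm:main}.

\section{Discussion}\label{s:disc}

For known $K$, Theorem~\ref{thm:main} extends to all group sizes the conclusion of \cite{TCGV} that adaptive clustering has no gap between computation and information. It also shows that the exact price of not knowing $K$ is the replacement of $\ln K$ by $\ln(K/\delta)$ in the discovery term.

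Two questions are not settled here. First, the second strategy searches over sets of $r$ arms. We do not know whether its budget can be reached in polynomial time when $m$ and $\ln(1/\delta)/\ln N$ are both large. Second, our strategies use $\Delta$, as the minimax formulation allows. An algorithm that adapts to $\Delta$ is given in \cite{TCGV}, and the exact price of this adaptation for small groups remains to be found.

\section{Proof of Theorem~\ref{thm:lb}}\label{s:plb}

\subsection{A hidden set avoids the selected indices}

Let $Z,\xi_1,\dots,\xi_M$ be independent $\N(0,I_d)$ vectors, let $\gamma\geq0$, and set $\rho=\gamma/(1+\gamma)$. For $S\subset[M]$, we define two laws for $G=(G_1,\dots,G_M)$. Under both, $G_i=\xi_i$ for $i\notin S$. For $i\in S$,
$$
G_i=\sqrt\gamma Z+\xi_i\quad\text{under }Q_S,\qquad
G_i=\frac{\sqrt\gamma Z+\xi_i}{\sqrt{1+\gamma}}\quad\text{under }P_S .
$$
The law $P_S$ is the equicorrelated model studied by \cite{ABL}. Under it, every $G_i$ is standard Gaussian, so that $P_{\{i\}}=P_\emptyset$.

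\begin{lem}\label{lem:hide}
Let $1\leq r\leq M$, $\Lambda=M/r$ and $0\leq\gamma\leq1/(8r)$. Let $\omega$ be a random element independent of all other variables. Let the event $E$ and the set $H\subset[M]$ be determined by $(G,\omega)$, with $P_\emptyset(E)\geq0.9$ and $|H|\leq M/20$. Denote by $\Q$ the law under which $S$ is a uniform $r$-subset of $[M]$ and $G\sim Q_S$, and let $F=E\cap\{S\cap H=\emptyset\}$.
\begin{itemize}
\item[(i)] If $r=1$, then $\Q(F)\geq0.73\,e^{-d\gamma^2}$.
\item[(ii)] There is an absolute constant $\Lambda_0\geq2$ such that, if $\Lambda\geq\Lambda_0$, $r\leq\Lambda^{5/4}$ and $rd\gamma^2\leq\ln(\Lambda)/48$, then $\Q(F)\geq\exp(-11r-rd\gamma^2)$.
\end{itemize}
\end{lem}

\begin{proof}
Define $\P$ like $\Q$, with $P_S$ in place of $Q_S$. By \eqref{eq:cs} and Lemma~\ref{lem:gauss}(i) in Appendix~\ref{a:gauss},
\begin{equation}\label{eq:PQ}
\Q(F)\geq\P(F)^2e^{-rd\gamma^2}.
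\end{equation}
If $r=1$, then under $\P$ the set $S$ is independent of $(G,\omega)$ and $G\sim P_\emptyset$. Hence $\P(F)\geq0.9\times0.95$, which proves (i).

For (ii), consider a third law $\P'$. Draw a uniform $2r$-subset $S'$ of $[M]$. Given $S'$, draw independently $G\sim P_{S'}$, a uniform element $a$ of $S'$ and a uniform $r$-subset $S$ of $S'$. Note that $2r\rho\leq1/4$ and $6rd\rho^2\leq\frac18\ln\Lambda$.

\medskip\noindent\emph{Step 1: most of $S'$ lies outside $H$.} The element $a$ is uniform on $[M]$. By Lemma~\ref{lem:gauss}(ii), the second moment $\cM$ of the law of $G$ given $a$, with respect to $P_{\{a\}}=P_\emptyset$, is at most $\E\exp(3d\rho^2J(J+1))$. Here $J$ is the size of the intersection of two independent uniform $(2r-1)$-subsets of $[M-1]$.

Let $j_1=\sqrt r\Lambda^{-1/8}$. For $J\leq j_1$, the exponent is at most $6d\rho^2j_1^2\leq\Lambda^{-1/4}\ln\Lambda$. For $J=j>j_1$, the exponential is at most $e^{6rd\rho^2j}\leq\Lambda^{j/8}$. Moreover, since $\sqrt r\leq\Lambda^{5/8}$, the probability that $J=j$ is at most
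$$
\binom{2r-1}{j}\Big(\frac{2r}M\Big)^j\leq\Big(\frac{4er}{\Lambda j}\Big)^j\leq(4e\Lambda^{-1/4})^j .
$$
The second moment is therefore at most
$$
\exp(\Lambda^{-1/4}\ln\Lambda)+\sum_{j\geq1}(4e\Lambda^{-1/8})^j\leq1.01
$$
if $\Lambda_0$ is large enough. By \eqref{eq:cs}, $\P'(E)\geq0.85$ and $\P'(a\in H)\leq0.1$. The expectation of $|S'\cap H|$ is thus at most $0.2r$, and Markov's inequality gives
$$
\P'\big(E\cap\{|S'\cap H|\leq r\}\big)\geq1/2 .
$$
When $|S'\cap H|\leq r$, at least one of the $\binom{2r}r\leq4^r$ possible sets $S$ avoids $H$. Consequently, $\P'(F)\geq4^{-r}/2$.

\medskip\noindent\emph{Step 2: removing $S'\setminus S$.} The set $S$ is uniform under both $\P'$ and $\P$. Let now $J$ be the size of the intersection of two independent uniform $r$-subsets of $[M-r]$. Applying Lemma~\ref{lem:gauss}(ii) conditionally on $S$, we obtain, for $\Lambda_0$ large enough,
$$
\cM(\P'\|\P)\leq\E\big[\Lambda^{J/8}\big]\leq\sum_{j\geq0}\frac1{j!}\Big(\frac{\Lambda^{1/8}r^2}{M-r}\Big)^j=\exp\Big(\frac{r\Lambda^{1/8}}{\Lambda-1}\Big)\leq e^r,
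$$
where both laws are restricted to $(S,G,\omega)$. By \eqref{eq:cs}, $\P(F)\geq(16e)^{-r}/4$. Since $\ln16+2\ln(16e)<11$, assertion (ii) follows from \eqref{eq:PQ}.
\end{proof}

\subsection{Choice of the parameters}

In both cases of the theorem, $\ln2\leq\ell\leq L$. Hence $x=x(\ell)$ satisfies $x\leq2mL$ and $x\leq2L\ln N$. The assumption $D(\ell)\geq C_0B$ gives $dx\geq C_0^2m^2L^2$ and $Nx\geq C_0^2KLm^2$. It follows that
\begin{equation}\label{eq:regime}
d\geq C_0^2mL/2,\qquad N\geq C_0^2Km/2,\qquad m\leq\sqrt{N\ln N}/C_0 .
\end{equation}
We define an integer $r\in[1,m]$ and a number $\gamma_0$ as follows.
\begin{itemize}
\item If $x\leq23\ell$, let $r=1$ and $\gamma_0^2=\ell/(2d)$.
\item If $x>23\ell$, then $\ell\wedge m>22$ and $x\leq2(\ell\wedge m)(\ell\wedge\ln N)$. Let $r=\lfloor(\ell\wedge m)/22\rfloor$ and $\gamma_0^2=(\ell\wedge\ln N)/(200rd)$.
\end{itemize}
In both cases $(r\gamma_0)^2\leq mL/d$. For $C_0$ large enough, we thus have
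\begin{equation}\label{eq:gamma}
r\gamma_0\leq1/8\qquad\text{and}\qquad rd\gamma_0\geq c\sqrt{dx}.
\end{equation}
Let $h=\lceil m/r\rceil$, so that $m\leq rh\leq2m$. Fix $\lfloor N/h\rfloor$ disjoint \emph{blocks} of $h$ arms, and set $M=\lfloor N/h\rfloor-(K-1)r$. By \eqref{eq:regime},
\begin{equation}\label{eq:Lambda}
\Lambda=\frac Mr\geq\frac N{2m}-K\geq\frac N{4m}\geq\frac{C_0}4\sqrt{\frac N{\ln N}} .
\end{equation}
For $C_0$ large enough, this implies $\Lambda\geq\Lambda_0$, $\Lambda\geq N^{1/4}$ and $\Lambda^{5/4}\geq\sqrt{N\ln N}\geq r$.

We claim that, with these parameters and any $0\leq\gamma\leq\gamma_0$, Lemma~\ref{lem:hide} yields
\begin{equation}\label{eq:large}
\Q(F)>e^{-\ell}.
\end{equation}
In the first case, (i) gives $\Q(F)\geq0.73e^{-\ell/2}$, and $e^{-\ell/2}\leq2^{-1/2}<0.73$. In the second case, $rd\gamma^2\leq\ln(N)/200\leq\ln(\Lambda)/50$, so (ii) applies and gives $\Q(F)\geq e^{-\ell/2-\ell/200}$.

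\subsection{An environment with one group too many}

Let $S_1,\dots,S_K$ be uniformly chosen disjoint sets of $r$ blocks. Independently, let $\theta_1,\dots,\theta_K$ be i.i.d.\ $\N(0,vI_d)$ with $v=4\Delta^2/d$. In the random environment $\nu^+$, the arms in the blocks of $S_k$ have law $\N(\theta_k,I_d)$ for each $k\leq K$. The other arms, of which there are at least $N-2Km\geq m$, have law $\N(0,I_d)$. The environment $\nu^-$ is obtained by replacing $\theta_K$ with $0$. We write $\P^+$ and $\P^-$ for the joint laws of these random choices and of the run of the strategy.

By Lemma 1 of \cite{LM}, $\P(\chi^2_d\leq d-2\sqrt{dy})\leq e^{-y}$ for $y>0$, so that $\P(\chi_d^2\leq d/4)\leq e^{-d/8}$. Hence the points $0,\theta_1,\dots,\theta_K$ are $\Delta$-separated, except with probability at most $K^2e^{-d/8}$. By \eqref{eq:regime}, this is at most $\delta/100$ for $C_0$ large enough. When the points are separated, $\nu^-\in\cE_K$ and $\nu^+\in\cE_{K+1}$.

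Let $T=100\sup_{\nu\in\cE_K}\E_\nu[\tau]$, which we may assume finite. Let $E_k$ be the event that $\tau\leq T$ and that the returned classes are the sets of arms covered by $S_j$, $j\neq k$, together with the set of all remaining arms. Correctness on $\cE_K$ and Markov's inequality give
\begin{equation}\label{eq:minus}
\P^-(E_K)\geq1-\delta-\delta/100-1/100\geq0.9 .
\end{equation}
The events $E_1,\dots,E_K$ are disjoint. They have the same probability under $\P^+$, because the pairs $(S_k,\theta_k)$ are exchangeable and $\nu^+$ does not depend on their order. Thus $\P^+(E_K)\leq1/K$, whatever the behaviour of the strategy on $\cE_{K+1}$. In case (b), the returned partition is wrong for $\nu^+$ on each $E_k$, so that $\P^+(E_K)\leq2\delta/K$. In both cases,
\begin{equation}\label{eq:plus}
\P^+(E_K)\leq e^{-\ell}.
\end{equation}

\subsection{Conclusion of the proof}

Suppose that $T\leq M\gamma_0/(20v)$. Let $t=\lfloor\gamma_0/v\rfloor$ and $\gamma=tv\leq\gamma_0$. Number from $1$ to $M$ the blocks outside $S_1,\dots,S_{K-1}$. Then $S=S_K$ is a uniform $r$-subset of $[M]$, independent of $(S_k,\theta_k)_{k<K}$.

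Given $G=(G_1,\dots,G_M)$, we simulate a run of the strategy. Let the $\varepsilon_{i,s}$ be independent $\N(0,I_d)$ vectors. The $s$-th pull made in block $i$, whichever of its arms is chosen, returns
$$
\frac{G_i}{\sqrt t}+\varepsilon_{i,s}-\frac1t\sum_{s'=1}^t\varepsilon_{i,s'}\quad\text{if }s\leq t,\qquad\qquad\varepsilon_{i,s}\quad\text{if }s>t.
$$
If $t=0$, only the second case occurs. The arms outside these $M$ blocks behave as in $\nu^-$. Let $\omega$ collect $(S_k,\theta_k)_{k<K}$, the $\varepsilon_{i,s}$, the noise of the other arms and the randomization of the strategy. Let $E$ be the event $E_K$ for the simulated run, and let $H\subset[M]$ be the set of blocks pulled more than $t$ times up to time $\tau\wedge T$. Both are determined by $(G,\omega)$, and
$$
|H|\leq\frac T{t+1}\leq\frac{Tv}{\gamma_0}\leq\frac M{20}.
$$

The mean of a Gaussian sample is independent of its residuals. Under $P_\emptyset$, the simulation is therefore a run in $\nu^-$, and $P_\emptyset(E)\geq0.9$ by \eqref{eq:minus}. Under $\Q$, put $\theta_K=\sqrt vZ$. Given $(S,\theta_K)$, the first $t$ observations of each block of $S$ are then i.i.d.\ $\N(\theta_K,I_d)$. Adding $\theta_K$ to the later observations of these blocks would produce exactly a run in $\nu^+$. On $\{S\cap H=\emptyset\}$, none of these later observations is read up to time $\tau\wedge T$, so the two runs coincide up to that time. By \eqref{eq:plus},
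$$
\Q(F)\leq\P^+(E_K)\leq e^{-\ell},
$$
which contradicts \eqref{eq:large}. Using \eqref{eq:Lambda} and \eqref{eq:gamma}, we conclude that
$$
T>\frac{M\gamma_0}{20v}\geq\frac Nm\,\frac{rd\gamma_0}{320\Delta^2}\geq c\,\frac{D(\ell)}{\Delta^2}.
$$
\hfill$\Box$

\section{Proof of Theorems~\ref{thm:ub1} and~\ref{thm:ub2}}\label{s:pub}

We fix $\nu\in\cE_K$. The arguments for correctness with an unknown number of groups also cover $K=1$.

\subsection{Bounds common to both strategies}\label{ss:common}

\begin{lem}\label{lem:labels}
There is an event $\Omega$, determined by the sequences used for the labels, with $\P(\Omega^c)\leq3e^{-3L}$ and on which the following holds for every nonempty set $R$ of arms from distinct groups.
\begin{itemize}
\item[(i)] If two arms of the same group, possibly equal, have labels $b$ and $b'$, then $b=b'$.
\item[(ii)] An arm in the group of $b\in R$ has $b$ as its only label.
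\end{itemize}
\end{lem}

\begin{proof}
Let $\Omega$ be the event that, for all $k\leq N$ and all $b,b'$ in different groups, with $w=\mu_b-\mu_{b'}$,
\begin{align*}
\Gamma_{bb'}&\geq\|w\|^2/2,\\
|\ps{Y_a-U_b^1}{W_{bb'}}|&\leq\|w\|^2/8\qquad\text{for all $a$ in the group of $b$},\\
|\ps{Y_a-Y_{a'}}{W_{bb'}}|&\leq\|w\|^2/8\qquad\text{for all $a,a'$ in a common group}.
\end{align*}
In each inner product the two factors are independent, and $W_{bb'}-w$ is $(2/n_k)$-sub-Gaussian. The first factor has mean $w$ in the first line and $0$ in the others, and it is $(2/s_k)$-sub-Gaussian once centered. Since $n_k\geq s_k\geq uL$ and $s_kn_k\geq u^2dL$, Lemma~\ref{lem:inner} in Appendix~\ref{a:inner} shows that each inequality fails with probability at most $e^{-8L}$. There are at most $3N^5\leq3e^{5L}$ inequalities.

Assume that $\Omega$ holds. If $a,a'$ are in the same group and have labels $b\neq b'$, then
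$$
\Gamma_{bb'}=\ps{Y_a-Y_{a'}}{W_{bb'}}-\ps{Y_a-U_b^1}{W_{bb'}}-\ps{Y_{a'}-U_{b'}^1}{W_{b'b}}\leq\frac{\|w\|^2}8+\frac{\Gamma_{bb'}}2 ,
$$
where we used $\Gamma_{b'b}=\Gamma_{bb'}$. This contradicts $\Gamma_{bb'}\geq\|w\|^2/2$ and proves (i). The first two inequalities defining $\Omega$ show that $b$ is a label of every arm of its group. With (i), this gives (ii).
\end{proof}

By Lemma~\ref{lem:inner}, given the past, the test of level $i$ errs with probability at most $e^{-8y_i}$. An error is a positive test for arms of the same group, or a negative test for arms of different groups. A comparison from level $i$ therefore has the following properties.
\begin{itemize}
\item If it is \emph{internal}, meaning that both arms are in the same group, it separates them with probability at most $e^{-8L}$. Its expected cost is at most $4t_i\sum_{p\geq0}(2e^{-8})^p\leq5t_i$.
\item Otherwise, it fails to separate them with probability at most $\sum_{i'\geq i}e^{-8y_{i'}}\leq e^{-7y_i}$.
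\item In all cases, its cost is at most $8t_{i_{\max}}\lesssim1+u(L+\sqrt{dL})$, by the minimality of $i_{\max}$.
\end{itemize}

We call \emph{accident} the failure of $\Omega$, considered to occur at time $0$, or an internal comparison that separates its arms. Since $i_{\max}\leq1+\log_2L$, the first strategy has at most $3L$ stages. Each strategy thus makes at most $2N^2L\leq2e^{3L}$ comparisons, and the probability of an accident is at most $3e^{-3L}+2e^{-5L}\leq4e^{-3L}$.

Before any accident, the representatives belong to distinct groups. Indeed, by Lemma~\ref{lem:labels}(ii), an arm that has no label, or whose label lies in another group, belongs to an unrepresented group. For the same reason, the returned partition is correct if there is no accident and all the groups are represented.

We now bound three parts of the budget.
\begin{itemize}
\item Since $s_k$ is nondecreasing and $n_k$ is nonincreasing, the labels computed before any accident cost at most $Ns_K+2\sum_{k\leq K}n_k\lesssim N+uB$.
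\item Before any accident, each non-internal comparison discovers a new group with conditional probability at least $1/2$. The expected number of these comparisons is thus at most $2K$, and their expected cost is $\lesssim Kt_{i_{\max}}\lesssim N+uB$.
\item On every run, labels and comparisons cost at most $CN^2L(N+uB)\leq Ce^{3L}(N+uB)$. Runs with an accident therefore contribute at most $C(N+uB)$ to their expected cost.
\end{itemize}
It only remains to count the internal comparisons started before any accident and, for the second strategy, the pulls used in \eqref{eq:scan}.

\subsection{Proof of Theorem~\ref{thm:ub1}}

Suppose that an arm is visited in stage $j$, before any accident, while its group is unrepresented. Its label then lies in another group. The conditional probability that the arm is not added is at most $1-2^{j-1}$ if $j<0$, and at most $e^{-7y_j}$ if $j\geq0$. In both cases it is at most $e^{-\lambda_j}$. Since a group has at least $m$ arms, every fixed group satisfies
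\begin{equation}\label{eq:miss}
\P(\text{stage $j$ ends before any accident, with this group unrepresented})\leq e^{-m\lambda_j}.
\end{equation}
Note also that $\lambda_{j+1}\geq2\lambda_j$ and $\lambda_{i_{\max}}\geq4L$.

\paragraph{Correctness.} By \eqref{eq:miss}, version (a) errs with probability at most $4e^{-3L}+Ke^{-4L}\leq\delta$.

For version (b), let $k_j=\lfloor\delta e^{m\lambda_j/4}\rfloor$. The stopping condition reads $|R|\leq k_j$, and it always holds at stage $i_{\max}$. Order the groups in a fixed way. If the strategy stops at stage $j$ without accident and with $|R|<K$, then $k_j\geq1$ and one of the first $K\wedge(k_j+1)$ groups is unrepresented. By \eqref{eq:miss}, this has probability at most $2k_je^{-m\lambda_j}\leq2\delta e^{-3m\lambda_j/4}$. The condition $k_j\geq1$ means $m\lambda_j\geq4\ln(1/\delta)$. Summing over these stages, the probability of error is at most
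$$
4e^{-3L}+2\delta\sum_{p\geq0}\delta^{3\cdot2^p}\leq\delta .
$$

\paragraph{Budget.} Given that stage $j$ begins, its internal comparisons have expected cost at most $5N(1\wedge2^j)t_{j\vee0}=5Nt_02^j$. Let $j^*$ be the first stage such that $m\lambda_j\geq4\ell$. It exists because $\ell\leq L$. Without accident, version (b) stops by the end of stage $j^*$. In version (a), for $p\geq0$, stage $j^*+p+1$ begins before any accident with probability at most $Ke^{-4\ell2^p}\leq8^{-2^p}$, by \eqref{eq:miss}. In both versions, the expected cost that remains to be counted is therefore $\lesssim Nt_02^{j^*}$. There are three cases.
\begin{itemize}
\item If $j^*=j_0$, then $Nt_02^{j^*}\leq t_0\leq N+uB$.
\item If $j_0<j^*\leq0$, then $m\lambda_{j^*-1}<4\ell$ gives $2^{j^*}\leq1\wedge(16\ell/m)$. Hence $Nt_02^{j^*}\leq N+16u(N/m)\sqrt d\,(\ell\wedge m)$.
\item If $j^*\geq1$, then $1\leq y_{j^*-1}<\ell/m$. Hence $\ell>m$ and $Nt_02^{j^*}=2Nt_{j^*-1}\leq2uN\big(\ell/m+\sqrt{d\ell/m}\big)$.
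\end{itemize}
Each of these bounds is $\lesssim N+uB+u(N/m)\sqrt{d\ell(\ell\wedge m)}$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:ub2}}

For the analysis, we may assume that $\tilde V_b^1,\tilde V_b^2$ are drawn in advance for every arm $b$. Let $\Omega'$ be the following event: for every arm $b$ and every $r$-subset $S$ of $\mathcal A$ contained in a single group, \eqref{eq:scan} holds if and only if $b$ is outside this group. There are at most $N^{r+1}\leq e^z$ such pairs. Lemma~\ref{lem:inner}, applied given $\mathcal A$ with $s=n=rt$ and $y=z$, gives $\P(\Omega'^c)\leq e^{-7z}\leq e^{-7L}$. We count the failure of $\Omega'$ as one more accident at time $0$. The probability of an accident is still at most $4e^{-3L}$, so the bounds of Section~\ref{ss:common} are unchanged.

On $\Omega'$, if $(S,b)$ is suspect, then $S$ contains an arm outside the group of $b$. Each round then separates some arm from $b$ with conditional probability at least $1-e^{-7}$.

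\paragraph{Correctness.} Without accident there are at most $K$ steps. The probability of stopping without accident after $\lceil L\rceil$ unsuccessful rounds is thus at most $Ke^{-7L}$.

Next, every group has at least $r$ arms in $\mathcal A$, except with probability $Ke^{-2L}$. This is obvious if $16L\geq m$. Otherwise, the number of arms of a group in $\mathcal A$ is binomial with mean at least $16L$. By Chernoff's bound, it is smaller than $8L$ with probability at most $e^{-2L}$.

Suppose now that every group has $r$ arms in $\mathcal A$, that no accident has occurred, and that some group is unrepresented at the start of a step. All its arms have a label, and by Lemma~\ref{lem:labels}(i) this is the same representative $b$. On $\Omega'$, any $r$ of its arms in $\mathcal A$ form a suspect pair with $b$, so the strategy does not stop for lack of a suspect pair. The probability of error is therefore at most $4e^{-3L}+Ke^{-7L}+Ke^{-2L}\leq\delta$.

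\paragraph{Budget.} At most $K$ separations occur up to and including the first accident. The expected number of rounds started before any accident is thus at most $2K$, and their internal comparisons have expected cost at most $10Krt_0$. Since $Kr\leq N$ and $Kr\leq2KL$, we have $Kr\leq\sqrt{2KNL}$. This cost is therefore $\lesssim N+uB$.

We have $\E|\mathcal A|\leq16Nr/m$, and the expected final size of $R$ is at most $K+4Ne^{-3L}\leq2N/m$. The expected number of pulls used in \eqref{eq:scan} is thus at most
$$
36\,\frac Nm\,rt\lesssim N+u\frac Nm\big(z+\sqrt{dz}\big).
$$
Here $(N/m)z\leq2NL$, because $r\leq m$. Finally, let $\ell=\ln(K/\delta)$. If $\delta\leq1/N$, then $\ln N\leq\ell$, $L\leq2\ell$ and $r\leq3(\ell\wedge m)$. Hence $z\leq3x(\ell)$ and $(N/m)\sqrt{dz}\leq\sqrt3D(\ell)$. \hfill$\Box$

\appendix

\section{Second moments for equicorrelated Gaussian vectors}\label{a:gauss}

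We use the laws $P_S$ and $Q_S$ of Section~\ref{s:plb}.

\begin{lem}\label{lem:gauss}
(i) If $|S|=r$ and $\rho\leq1/4$, then $\cM(P_S\|Q_S)\leq e^{rd\rho^2}$.

(ii) Let $A\subset[M]$ have $i\geq1$ elements, and let $i<n\leq M$ with $n\rho\leq1/4$. Let $S,\tilde S$ be independent and uniform among the $n$-subsets of $[M]$ containing $A$, and let $J=|S\cap\tilde S|-i$. Then the mixture $\bar P=\E[P_S]$ satisfies
$$
\cM(\bar P\|P_A)\leq\E\exp\big(3d\rho^2J(i+J)\big).
$$
\end{lem}

\begin{proof}
We use the inequality $(1-y)^{-1/2}\leq e^y$ for $0\leq y\leq1/2$, and the Gaussian integral
\begin{equation}\label{eq:1d}
\cM\big(\N(\alpha,1+\kappa)\,\|\,\N(0,1)\big)=(1-\kappa^2)^{-1/2}\exp\Big(\frac{\alpha^2}{1-\kappa}\Big),\qquad|\kappa|<1.
\end{equation}
The covariance of $(G_i)_{i\in S}$ under $P_S$ is $1-\rho$ times its covariance under $Q_S$. After a linear change of variables, \eqref{eq:1d} gives $\cM(P_S\|Q_S)=(1-\rho^2)^{-rd/2}$, which proves (i).

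For (ii), let $f_S=dP_S/dP_A$, so that $\cM(\bar P\|P_A)$ is the average of $\E_{P_A}[f_Sf_{\tilde S}]$. The function $f_S$ depends only on the vectors indexed by $S$. Under $P_A$, the vectors indexed outside $A$ are independent standard Gaussian vectors, independent of those indexed by $A$. Integrating out the vectors indexed by $S\setminus\tilde S$ turns $f_S$ into $f_{S\cap\tilde S}$, and similarly for $f_{\tilde S}$. Hence
$$
\E_{P_A}[f_Sf_{\tilde S}]=\cM(P_{S\cap\tilde S}\|P_A).
$$
This equals $1$ if $J=0$. Suppose that $J=j\geq1$.

The $d$ coordinates are independent, so we consider one of them. Under $P_{S\cap\tilde S}$, given the $i$ entries indexed by $A$, the $j$ other entries indexed by $S\cap\tilde S$ have law
$$
\N\big(\alpha\mathbf 1,\ (1-\rho)I_j+(\rho-\eta)\mathbf 1\mathbf 1^\top\big),\qquad\eta=\frac{i\rho^2}{1+(i-1)\rho}\leq\rho\wedge i\rho^2 .
$$
Here $\alpha$ is a linear function of the entries indexed by $A$, with law $\N(0,\eta)$. The covariance has eigenvalue $1+\kappa$ in the direction $\mathbf 1$, where $\kappa=(j-1)\rho-j\eta$ satisfies $|\kappa|\leq j\rho\leq1/4$. Its other eigenvalues are $1-\rho$. By \eqref{eq:1d}, the second moment for one coordinate is
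$$
(1-\rho^2)^{-(j-1)/2}(1-\kappa^2)^{-1/2}\,\E\exp\Big(\frac{j\alpha^2}{1-\kappa}\Big).
$$
The last factor equals $(1-2j\eta/(1-\kappa))^{-1/2}$, and $2j\eta/(1-\kappa)\leq3ij\rho^2\leq1/2$. The product is thus at most $\exp(\rho^2(j+j^2+3ij))\leq\exp(3\rho^2j(i+j))$. Taking the $d$-th power proves (ii).
\end{proof}

\section{Inner products of sub-Gaussian vectors}\label{a:inner}

The next bound is standard. We include its proof in order to fix the constants.

\begin{lem}\label{lem:inner}
Let $y\geq1$, $s\wedge n\geq uy$ and $sn\geq u^2dy$, where $u=10^5/\Delta^2$. Let $\xi$ and $\zeta$ be independent vectors in $\R^d$ that are respectively $(2/s)$- and $(2/n)$-sub-Gaussian. For every $w\in\R^d$, with probability at least $1-e^{-8y}$,
$$
|\ps w\xi|+|\ps w\zeta|+|\ps\xi\zeta|\leq(\|w\|^2\vee\Delta^2)/8 .
$$
\end{lem}

\begin{proof}
By Chernoff's bound, each linear term exceeds $\|w\|\sqrt{40y/(s\wedge n)}$ with probability at most $2e^{-10y}$. This threshold is at most $\|w\|\Delta/50$.

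Let $\xi_0=\sqrt{s/2}\,\xi$ and $\zeta_0=\sqrt{n/2}\,\zeta$, and let $g\sim\N(0,I_d)$ be independent of them. For $\beta^2\leq1/2$,
$$
\E e^{\beta\ps{\xi_0}{\zeta_0}}\leq\E e^{\beta^2\|\xi_0\|^2/2}=\E e^{\beta\ps{\xi_0}g}\leq\E e^{\beta^2\|g\|^2/2}=(1-\beta^2)^{-d/2}\leq e^{d\beta^2}.
$$
Chernoff's bound with $\beta^2=(10y/d)\wedge(1/2)$ shows that $|\ps{\xi_0}{\zeta_0}|\leq2(\sqrt{10dy}+10y)$, except with probability $2e^{-10y}$. On this event,
$$
|\ps\xi\zeta|\leq\frac{4(\sqrt{10dy}+10y)}{\sqrt{sn}}\leq\frac{53}u\leq\frac{\Delta^2}{1000}.
$$
The result follows, since $6e^{-10y}\leq e^{-8y}$.
\end{proof}

\end{document}
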